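\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cat}{\mathcal{C}at}
\newcommand{\Alg}{T\text{-}Alg}
\newcommand{\ov}{\overline}
\newcommand{\wk}{\rightsquigarrow}
\newcommand{\two}{\mathbf{2}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A necessary and sufficient condition for limit lifting\\ in 2-dimensional monad theory}
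\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider diagrams of algebras for a $2$-monad in which prescribed arrows are strict, prescribed arrows are pseudo, and prescribed arrows have their structural $2$-cell in a given family. We characterize the weights whose limits lift, for all such diagrams, to the $2$-categories of weak morphisms. The condition is necessary even if the limit is only asked to exist, for finitary $2$-monads on locally finitely presentable $2$-categories. For ordinary weights we deduce that all these limits are built from limits of strict morphisms, inserters and equifiers with a pseudo domain, and split coequalizers of strict morphisms, and that the last kind cannot be omitted. Finally, we show that the condition is undecidable for finite weights, and that it cannot be tested using only $2$-monads on $\Cat$.
\end{abstract}

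\section{Introduction}

For a $2$-monad $T$ on a $2$-category $\K$, every limit of $\K$ lifts to the $2$-category $\Alg_s$ of strict morphisms. This fails for the $2$-categories $\Alg_p$ and $\Alg_\ell$ of pseudo and lax morphisms. In the lax case the answer depends both on the weight and on which arrows of the diagram are strict or pseudo. The main known results are the following.

\begin{itemize}
\item Blackwell, Kelly and Power \cite{BKP} lift products, inserters and equifiers, and thus the PIE limits built from them, to $\Alg_p$. Lack \cite{Lack} lifts to $\Alg_\ell$ the oplax limits, the limits of strict morphisms, and the inserters and equifiers whose domain arrow is pseudo.

\item Szyld \cite{Sz1} considers morphisms whose structural $2$-cell lies in an arbitrary family. His main result \cite[Theorem 5.1]{Sz1} lifts the conical $\sigma$-$\omega op$-limits, and \cite[Theorem 3.3]{Sz2} lifts conical PIE limits when certain arrows are pseudo. Both give sufficient conditions only.

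\item Lack and Shulman \cite{LS} obtain a necessary and sufficient condition when there are two kinds of morphisms, the strict ones and the weak ones, and the limit is required to have strict projections that detect strictness. Their \emph{rigged} weights are coalgebras for a comonad, subject to a further condition. In \cite[\S6.4]{LS} they also treat ordinary weights, with no arrow assumed to be strict, and show that the weights which always lift to $\Alg_p$ are the PIE ones (see also \cite{BG}). In their introduction they leave open the combination of pseudo with lax morphisms, and that of strict, pseudo and lax ones. For later work on enhanced limits see \cite{Ko1,Ko2}.
\end{itemize}

Our main result, Theorem \ref{teo:main}, replaces the sufficient condition of \cite[Theorem 5.1]{Sz1} by a necessary and sufficient one, which we call \emph{admissibility}. It keeps the arbitrary families of $2$-cells of \cite{Sz1}, applies to arbitrary weights, allows strict, pseudo and lax arrows in the same diagram, and requires nothing of the projections. The limits of \cite[Theorem 5.1]{Sz1} turn out to be a cofree case. Together with Proposition \ref{prop:pseudo}, the theorem also determines the enhanced limits that lift in the pseudo and lax case left open in \cite{LS}. Moreover, our converse does not assume that the forgetful $2$-functor preserves the limit. This strengthens the known characterization even for $\Alg_p$ (Corollary \ref{coro:pie}).

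Admissibility is a coalgebra condition, and the method owes much to \cite{LS}. From there we take the use of a comonad $Q$ that classifies weak transformations, the adjunction of Lemma \ref{lem:eps}, and the idea of testing a weight on the $2$-monad given by $Q$ itself. The classifiers go back to \cite{BKP}, and coalgebra structures that are adjoint to the counit are those of the theory of \cite{Kock}.

For pseudomorphisms one has more than a coalgebra condition. There is a short list of generating limits, and there is the combinatorial test of Power and Robinson \cite{PR}. We settle whether these have lax analogues. The list does: by Theorem \ref{teo:gen}, it suffices to add to the limits of \cite{Lack} the split coequalizers of Beck's monadicity theorem, and by Example \ref{ex:indep} this addition is needed. The test does not: by Theorem \ref{teo:undec}, deciding whether a finite limit always lifts is at least as hard as deciding whether a finite simplicial complex is simply connected. Lastly, Proposition \ref{prop:cat} shows that the converse in Theorem \ref{teo:main} becomes false if the base is fixed to be $\Cat$.

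\section{Weak morphisms and marked limits}

All $2$-categories are locally small. We write $\circ$ for vertical composition, and use juxtaposition for composition of arrows and for whiskering. A \emph{family} of $2$-cells is a class that contains the identities and is closed under both compositions. The families of identities, of invertible $2$-cells and of all $2$-cells are denoted $\Omega_s$, $\Omega_p$, $\Omega_\ell$.

Let $(T,m,i)$ be a $2$-monad on $\K$. Algebras are strict. A lax morphism $(A,a)\to(B,b)$ is an arrow $f:A\to B$ with a $2$-cell $\ov f:b\,Tf\Rightarrow fa$ such that
\[
\ov f\,i=id,\qquad \ov f\,m=\ov f\,Ta\circ b\,T\ov f .
\]
Composition is given by $\ov{gf}=g\ov f\circ\ov g\,Tf$. An algebra $2$-cell is a $2$-cell $\alpha:f\Rightarrow g$ such that $\ov g\circ b\,T\alpha=\alpha a\circ\ov f$. As in \cite{Sz1}, for a family $\Omega'$ we denote by $\Alg_\omega^{\Omega'}$ the $2$-category of algebras, lax morphisms with $\ov f\in\Omega'$, and all algebra $2$-cells. We write $U$ for its forgetful $2$-functor. Some morphisms $p_j$ with a common domain \emph{detect $\Omega''$-ness} if $\ov z\in\Omega''$ whenever all the $\ov{p_jz}$ are in $\Omega''$. For $\Omega_s$ and $\Omega_p$ we speak of detecting strictness and pseudoness.

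We fix a small $2$-category $\A$. For $X:\A\to\Cat$, an \emph{object of $X$} is an object $x$ of some $XA$. We write $f\cdot x$ for $Xf(x)$ and $\gamma\cdot x$ for $(X\gamma)_x$.

\begin{definition}
A \emph{marked weight} is a $2$-functor $W:\A\to\Cat$ together with a class of \emph{marked} arrows in each $WA$, which contains the identities, is closed under composition, and is preserved by each $Wf$. It is \emph{plain} if only the identities are marked. We denote by $\W$ the $2$-category of marked weights, $2$-natural transformations that preserve marked arrows, and all modifications.
\end{definition}

Let $\Omega$ be a family of $2$-cells of $\K$ and let $F:\A\to\K$. We denote by $H(E)$ the weight $\K(E,F-)$, with the $2$-cells of $\Omega$ marked. This defines $H:\K^{op}\to\W$. For $h:E'\to E$ and a transformation $c$ with codomain $H(E)$, we abbreviate $H(h)c$ to $ch$, and similarly for $2$-cells.

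\begin{definition}
A \emph{cone} with vertex $E$ is an arrow $W\to H(E)$ of $\W$. The \emph{limit} $\{W,F\}$ is an object $L$ with a cone $\xi$ such that $h\mapsto\xi h$ is an isomorphism $\K(E,L)\cong\W(W,H(E))$ for each $E$. Its \emph{projections} are the arrows $\xi_x$, for $x$ an object of $W$. It is \emph{$\Omega'$-compatible} if a $2$-cell $\alpha$ between arrows into $L$ is in $\Omega'$ whenever all the $\xi_x\alpha$ are.
\end{definition}

If $W$ is plain, then $\Omega$ plays no role and this is the usual weighted limit. Compatibility is the notion of \cite[\S3.1]{Sz1}; it is automatic for $\Omega_s$, $\Omega_p$ and $\Omega_\ell$. Limits in $\Alg_\omega^{\Omega'}$ are taken with respect to the algebra $2$-cells that lie in $\Omega$.

\begin{definition}
A \emph{type} is a triple $\tau=(S,P,\Sigma)$ of sets of arrows of $\A$. Let $\ov F:\A\to\Alg_\omega^{\Omega'}$ be a $2$-functor, and write $F=U\ov F$ and $\ov Ff=(Ff,\ov{Ff})$. We say that $\ov F$ is \emph{of type $\tau$} if $\ov{Ff}$ is an identity for $f\in S$, is invertible for $f\in P$, and is in $\Omega$ for $f\in\Sigma$.
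\end{definition}

\section{Admissible weights}

In this section we fix a type $\tau=(S,P,\Sigma)$. We define admissibility, and show that it provides a universal way of making weak cones strict.

\begin{definition}\label{def:weak}
A \emph{weak transformation} $\theta:X\wk Y$ between marked weights consists of functors $XA\to YA$ that preserve marked arrows, and of arrows $\theta_{f,x}:\theta(f\cdot x)\to f\cdot\theta(x)$, natural in $x$, such that
\[
\theta_{id,x}=id,\qquad \theta_{gf,x}=(g\cdot\theta_{f,x})\circ\theta_{g,f\cdot x},\qquad
(\gamma\cdot\theta(x))\circ\theta_{f,x}=\theta_{f',x}\circ\theta(\gamma\cdot x)
\]
for $\gamma:f\Rightarrow f'$. We require $\theta_{f,x}$ to be an identity for $f\in S$, invertible for $f\in P$, and marked for $f\in\Sigma$. A \emph{modification} $\rho:\theta\to\theta'$ consists of arrows $\rho_x:\theta(x)\to\theta'(x)$, natural in $x$, such that $(f\cdot\rho_x)\circ\theta_{f,x}=\theta'_{f,x}\circ\rho_{f\cdot x}$.
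\end{definition}

With the composition $(\psi\theta)_{f,x}=\psi_{f,\theta(x)}\circ\psi(\theta_{f,x})$, these form a $2$-category $\W_\tau$ that contains $\W$. We call the arrows of $\W$ \emph{strict}.

\begin{proposition}\label{prop:Q}
For each marked weight $W$ there is a weak transformation $p:W\wk QW$ such that composition with $p$ is an isomorphism $\W(QW,X)\cong\W_\tau(W,X)$ for all $X$. The objects of $QW$ are the expressions $f\cdot p(x)$, modulo the equivalence relation generated by $gf\cdot p(x)=g\cdot p(f\cdot x)$ for $f\in S$.
\end{proposition}

\begin{proof}
We use colimits in $[\A,\Cat]$, which are pointwise. Start with $\coprod_A\A(A,-)\times WA$, and put $p(x)=(id,x)$. Adjoin the natural transformations $p_f$ by a coinserter, and impose the three equations of Definition \ref{def:weak} by a coequifier. Invert the $p_f$ with $f\in P$ by a coinverter, and turn those with $f\in S$ into identities by a coidentifier. Only the last step changes the objects, and it does so as stated. Finally, take the least marking that contains $p(\varphi)$ for $\varphi$ marked and $p_{f,x}$ for $f\in\Sigma$. The universal properties of these colimits give the isomorphism.
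\end{proof}

We write $\theta^\sharp:QW\to X$ for the strict transformation such that $\theta^\sharp p=\theta$, and likewise for modifications. Then $Q\theta=(p\theta)^\sharp$ defines a left $2$-adjoint $Q:\W_\tau\to\W$ to the inclusion. It gives a $2$-comonad on $\W$ with counit $q=id^\sharp$ and comultiplication $Qp$.

\begin{lemma}\label{lem:eps}
There is an adjunction $p\dashv q$ in $\W_\tau$ with identity unit. Its counit $\eps:pq\to id$ has component $p_{f,x}$ at the object $f\cdot p(x)$.
\end{lemma}

\begin{proof}
Let $\psi=pq$. Let $CA$ be the comma category of triples $(y,y',\beta:\psi(y)\to y')$, with $y,y'$ in $QW(A)$. Mark an arrow when both its components are marked. The formula
\[
f\cdot(y,y',\beta)=(f\cdot y,\ f\cdot y',\ (f\cdot\beta)\circ\psi_{f,y})
\]
makes $C$ a marked weight with two strict projections to $QW$. A weak transformation into $C$ amounts to weak transformations $\theta,\theta'$ into $QW$ and a modification $\psi\theta\to\theta'$. It is strict if and only if $\theta$ and $\theta'$ are.

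Since $\psi p=p$, the triple $(p,p,id)$ is a weak transformation $W\wk C$. The corresponding strict transformation $QW\to C$ is a triple $(id,id,\eps)$ with $\eps p=id$. The modification axiom gives $\eps_{f\cdot p(x)}=p_{f,x}$, and hence $q\eps=id$. As $qp=id$, these are the triangle identities.
\end{proof}

\begin{definition}\label{def:adm}
A marked weight $W$ is \emph{admissible} (for $\tau$) if there is an arrow $s:W\to QW$ of $\W$ such that $qs=id$, and such that $(Qp)s$ and $(Qs)s$ agree on objects.
\end{definition}

Explicitly, the last condition says that if $s(x)=f\cdot p(x_0)$, then $f\cdot p(p(x_0))=f\cdot p(s(x_0))$. Every $Q$-coalgebra is admissible, and the next proof shows the converse.

\begin{remark}\label{rem:gen}
The last condition holds whenever each object of $W$ has the form $f\cdot x$ with $s(x)=p(x)$.

If $S=\emptyset$, every admissible weight is of this kind. Indeed, in this case the expression $f\cdot p(x_0)$ of an object is unique, so the condition reads $s(x_0)=p(x_0)$. Each $x$ is then $qs(x)=f\cdot x_0$ with $s(x_0)=p(x_0)$, and $(f,x_0)$ is determined by $s(x)$. Thus the functor of objects of $W$ is a coproduct of representables.
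\end{remark}

Let $W$ be admissible, and put $\eta=\eps s:p\to s$. For $\theta:W\wk X$ and $\rho:\theta\to\theta'$ we define
\[
\theta^\flat=\theta^\sharp s:W\to X,\qquad \rho^\flat=\rho^\sharp s,\qquad \eta_\theta=\theta^\sharp\eta:\theta\to\theta^\flat .
\]
If $s(x)=f\cdot p(x_0)$, then
\begin{equation}\label{eq:comp}
(\eta_\theta)_x=\theta_{f,x_0},\qquad (\rho^\flat)_x=f\cdot\rho_{x_0}.
\end{equation}

\begin{proposition}\label{prop:flat}
Let $W$ be admissible and $\theta:W\wk X$.
\begin{enumerate}
\item[(a)] If $\theta$ is strict, then $\theta^\flat=\theta$ and $\eta_\theta=id$.
\item[(b)] If $u:X\to Y$ is strict, then $(u\theta)^\flat=u\theta^\flat$ and $\eta_{u\theta}=u\eta_\theta$.
\item[(c)] If $\psi:X\wk Y$, then $(\psi\theta)^\flat=(\psi\theta^\flat)^\flat$ and $\eta_{\psi\theta}=\eta_{\psi\theta^\flat}\circ\psi\eta_\theta$.
\item[(d)] If $c:W\to X$ is strict, then each modification $\rho:\theta\to c$ factors uniquely through $\eta_\theta$, namely as $\rho^\flat\circ\eta_\theta$.
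\end{enumerate}
\end{proposition}

\begin{proof}
If $\theta$ is strict, then $\theta^\sharp=\theta q$. Since $qs=id$ and $q\eta=id$, we get (a). In the same way $\rho^\flat=\rho$ for a modification between strict transformations. Item (b) follows from $(u\theta)^\sharp=u\theta^\sharp$. The interchange law for $\rho^\sharp$ and $\eta$ gives
\begin{equation}\label{eq:nat}
\rho^\flat\circ\eta_\theta=\eta_{\theta'}\circ\rho\qquad\text{for }\rho:\theta\to\theta'.
\end{equation}

Consider $\kappa=(Q\eta)s:(Qp)s\to(Qs)s$. By Lemma \ref{lem:eps} we have $Qp\dashv Qq$ with identity unit. So two parallel arrows whose domain is in the image of $Qp$ are equal as soon as $Qq$ identifies them. Each $\kappa_x$ is an endomorphism of $Qp(s(x))$ by admissibility, and $(Qq)\kappa=Q(q\eta)s=id$. Thus each $\kappa_x$ is an identity. By naturality $(Qp)s=(Qs)s$, and $\kappa=id$.

For (c), let $\chi=\psi\theta^\sharp$. Then $\psi\eta_\theta=\chi^\sharp p\eta$, and so $(\psi\eta_\theta)^\flat=\chi^\sharp\kappa=id$. This gives the first equation, and \eqref{eq:nat} for $\rho=\psi\eta_\theta$ gives the second.

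For (d), we have $\rho=\rho^\flat\circ\eta_\theta$ by \eqref{eq:nat} and (a). If also $\rho=\gamma\circ\eta_\theta$, then $\rho^\flat=\gamma^\flat\circ(\eta_\theta)^\flat=\gamma$.
\end{proof}

\section{Limits in the $2$-categories of weak morphisms}

We first express a diagram of algebras in terms of weak transformations.

\begin{lemma}\label{lem:t}
Assume $T(\Omega)\subseteq\Omega$, and let $F:\A\to\K$. To give $\ov F:\A\to\Alg_\ell$ of type $\tau$ with $U\ov F=F$ is to give weak transformations $t=t_E:H(E)\wk H(TE)$, for $E\in\K$, such that
\[
t_{E'}H(h)=H(Th)\,t_E,\qquad H(i_E)\,t_E=id,\qquad H(m_E)\,t_E=t_{TE}\,t_E ,
\]
where $h$ ranges over the arrows $E'\to E$ and the $2$-cells between them.
\end{lemma}

\begin{proof}
By the Yoneda lemma, the first equation says that
\[
t(u)=a_A\,Tu,\qquad t_{f,u}=\ov{Ff}\,Tu\qquad(u:E\to FA,\ f:A\to B)
\]
for unique arrows $a_A:TFA\to FA$ and $2$-cells $\ov{Ff}:a_B\,TFf\Rightarrow Ff\,a_A$. Marked arrows are preserved because $T(\Omega)\subseteq\Omega$. The three equations of Definition \ref{def:weak} say that $\ov F$ preserves identities, that it preserves composition, and that each $F\gamma$ is an algebra $2$-cell. The conditions on $S,P,\Sigma$ say that $\ov F$ is of type $\tau$. The last two equations of the lemma are the unit and associativity axioms for the $a_A$ and the $\ov{Ff}$.
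\end{proof}

For $\theta:W\wk H(E)$, these equations read
\begin{equation}\label{eq:t}
t(\theta h)=(t\theta)\,Th,\qquad (t\theta)\,i=\theta,\qquad (t\theta)\,m=tt\theta .
\end{equation}

\begin{theorem}\label{teo:main}
For a marked weight $W$ and a type $\tau$, the following are equivalent.
\begin{enumerate}
\item[(1)] $W$ is admissible for $\tau$.
\item[(2)] Let $T$ be any $2$-monad on a $2$-category $\K$, let $\Omega,\Omega'$ be families with $T(\Omega)\subseteq\Omega$, and let $\ov F:\A\to\Alg_\omega^{\Omega'}$ be of type $\tau$. If $\{W,F\}$ exists and is $\Omega'$-compatible, then $\{W,\ov F\}$ exists and is preserved by $U$.
\item[(3)] Let $T$ be any finitary $2$-monad on a locally finitely presentable $2$-category $\K$, let $\Omega$ be a family with $T(\Omega)\subseteq\Omega$, and let $\ov F:\A\to\Alg_\ell$ be of type $\tau$. If $\{W,F\}$ exists, then $\{W,\ov F\}$ exists.
\end{enumerate}
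In (2), if $s(x)=f\cdot p(x_0)$, then the projection $\xi_x$ has structural $2$-cell $\ov{Ff}\,T\xi_{x_0}$. In particular it is strict if $s(x)=p(x)$. If each $s(x)$ can be so written with $x_0$ in a set $G$, then the projections indexed by $G$ detect $\Omega''$-ness for every family $\Omega''$ with which $\{W,F\}$ is compatible.
\end{theorem}

The implication $(2)\Rightarrow(3)$ is clear. We prove the other two separately.

\begin{proof}[Proof of $(1)\Rightarrow(2)$ and of the last assertions]
The letters (a)--(d) refer to Proposition \ref{prop:flat}. By the formulas in the proof of Lemma \ref{lem:t}, a cone for $\ov F$ with vertex $(E,e)$ is a cone $c:W\to H(E)$ together with a modification $\ov c:tc\to ce$ that has components in $\Omega'$ and satisfies
\begin{equation}\label{eq:cone}
\ov c\,i=id,\qquad \ov c\,m=\ov c\,Te\circ t\ov c .
\end{equation}
Indeed, the naturality of $\ov c$ says that the images under $c$ of the arrows of $W$ are algebra $2$-cells, and the modification axiom says that $(c_{f\cdot x},\ov c_{f\cdot x})$ is the composite of $(c_x,\ov c_x)$ with $\ov Ff$. A morphism of such cones is a modification $\gamma:c\to c'$ with $\ov{c}'\circ t\gamma=\gamma e\circ\ov c$.

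\emph{The algebra and the cone.} Let $(L,\xi)$ be the limit of $F$. Define $l:TL\to L$ by $\xi l=(t\xi)^\flat$, and let $\ov\xi=\eta_{t\xi}:t\xi\to\xi l$. By \eqref{eq:comp} we have $\ov\xi_x=\ov{Ff}\,T\xi_{x_0}$, which is in $\Omega'$. By \eqref{eq:t}, (a) and (b) we have $\xi li=\xi^\flat=\xi$ and $\ov\xi i=\eta_\xi=id$. By \eqref{eq:t}, (b) and (c),
\begin{gather*}
\xi lm=(tt\xi)^\flat=(t(\xi l))^\flat=((t\xi)Tl)^\flat=\xi l\,Tl,\\
\ov\xi m=\eta_{tt\xi}=\eta_{t(\xi l)}\circ t\ov\xi=\ov\xi\,Tl\circ t\ov\xi .
\end{gather*}
Thus $(L,l)$ is an algebra and $(\xi,\ov\xi)$ is a cone for $\ov F$.

\emph{The one-dimensional property.} Let $(c,\ov c)$ be a cone with vertex $(E,e)$, and let $h$ be the unique arrow with $\xi h=c$. By (b), $(tc)^\flat=\xi l\,Th$ and $\eta_{tc}=\ov\xi\,Th$. So by (d) and the universal property of $L$ there is a unique $2$-cell $\ov h:l\,Th\Rightarrow he$ such that
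\begin{equation}\label{eq:h}
\xi\ov h\circ\ov\xi\,Th=\ov c .
\end{equation}
This is the equation that makes $(c,\ov c)$ the composite of $(h,\ov h)$ and $(\xi,\ov\xi)$. Moreover $\xi\ov h=\ov c^{\,\flat}$, so $\xi_x\ov h=Ff\,\ov c_{x_0}$ by \eqref{eq:comp}. By compatibility $\ov h\in\Omega'$. The same formula gives the assertion on $\Omega''$.

We check the axioms for $(h,\ov h)$. Whiskering \eqref{eq:h} with $i$, and using $\ov\xi\,Th\,i=\ov\xi ih=id$, gives $\xi\ov hi=id$. Hence $\ov hi=id$. Next, we have
\[
\eta_{ttc}=\ov\xi\,Th\,m=\ov\xi m\,T^2h=\ov\xi\,Tl\,T^2h\circ t(\ov\xi\,Th).
\]
By the interchange law for $\ov\xi$ and $T\ov h$, and then by \eqref{eq:h} and \eqref{eq:cone},
\begin{align*}
\xi(\ov h\,Te\circ l\,T\ov h)\circ\eta_{ttc}
&=\xi\ov h\,Te\circ\ov\xi\,Th\,Te\circ t(\xi\ov h)\circ t(\ov\xi\,Th)\\
&=\ov c\,Te\circ t\ov c\;=\;\ov c\,m\;=\;\xi\ov hm\circ\eta_{ttc}.
\end{align*}
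By (d) we can cancel $\eta_{ttc}$, and then we can cancel $\xi$. Thus $(h,\ov h)$ is a morphism.

\emph{The two-dimensional property.} Let $\gamma:(c,\ov c)\to(c',\ov c')$ be a morphism of cones, and let $\alpha:h\Rightarrow h'$ be the unique $2$-cell with $\xi\alpha=\gamma$. Then
\[
\xi(\ov h'\circ l\,T\alpha)\circ\eta_{tc}=\xi\ov h'\circ\ov\xi\,Th'\circ t\gamma=\ov c'\circ t\gamma=\gamma e\circ\ov c=\xi(\alpha e\circ\ov h)\circ\eta_{tc}.
\]
Cancelling as before, we find that $\alpha$ is an algebra $2$-cell.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
We construct a test diagram in three steps.

\emph{Step 1: the generic diagram.} Let $\C\subseteq\W$ be a small full sub-$2$-category that contains $W$ and the plain weights $\A(A,-)$ and is closed under $Q$. Then $Q$ is a $2$-monad on $\K_1=\C^{op}$. Let $\Omega_1$ consist of the modifications with marked components. Since $(Q\rho)_{f\cdot p(x)}=f\cdot p(\rho_x)$, we have $Q(\Omega_1)\subseteq\Omega_1$.

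Let $F:\A\to\K_1$ be given by $FA=\A(A,-)$. By the Yoneda lemma $H(E)\cong E$ as marked weights, naturally in $E$. Hence $\{W,F\}=W$. The transformations $t_E=p:E\wk QE$ satisfy the equations of Lemma \ref{lem:t}, which here read $ph=(Qh)p$, $qp=id$ and $(Qp)p=pp$. So $F$ underlies a diagram $\ov F$ of type $\tau$.

\emph{Step 2: a presentable base.} Let $y:\K_1\to\K_0=[\C,\Cat]$ be the Yoneda embedding. As $\K_0$ is the free cocompletion of $\K_1$ \cite[Theorem 4.51]{Kelly}, $Q$ extends to a cocontinuous $2$-monad $T_0$ on $\K_0$. We identify $T_0y$ with $yQ$.

Call a $2$-cell $\alpha$ between arrows $X\to yV$ \emph{basic} if $\alpha x\in y(\Omega_1)$ for every $x:yE\to X$. Let $\Omega_0$ consist of the identities and the vertical composites of $2$-cells $u\alpha$, with $\alpha$ basic and $u$ an arrow. This is a family, and its members between arrows into a representable are exactly the basic ones.

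The coend formula $T_0X=\int^{V}X(V)\times yQV$ shows that each arrow $yE\to T_0X$ factors through $T_0x$ for some $x:yV\to X$. Hence $T_0$ preserves basic $2$-cells, and $T_0(\Omega_0)\subseteq\Omega_0$. Thus $y\ov F$ is a diagram of $T_0$-algebras of type $\tau$. A cone for $yF$ with vertex $X$ is a $2$-natural family of functors $X(E)\to\W(W,E)$. Therefore $\{W,yF\}=yW$.

\emph{Step 3: forcing preservation.} Let $\two$ be the poset $\{0<1\}$. The $2$-category $\K=\K_0\times\two$ is locally finitely presentable. Let $\Omega$ consist of the $2$-cells whose first component is in $\Omega_0$. Define
\[
T(X,0)=(X,0),\qquad T(X,1)=(T_0X,1).
\]
On arrows and $2$-cells, $T$ is the identity at level $0$ and is $T_0$ at level $1$. From level $0$ to level $1$, it is postcomposition with the unit of $T_0$. The unit and multiplication of $T$ are identities at level $0$ and those of $T_0$ at level $1$. Their naturality across levels follows from the naturality of the unit of $T_0$ and its unit law. So $T$ is a $2$-monad, and $T(\Omega)\subseteq\Omega$. It is finitary, because a filtered diagram either lies at level $0$ or has a cofinal part at level $1$.

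Place $y\ov F$ at level $1$. The underlying diagram has the limit $(yW,1)$. By (3), the diagram of algebras has a limit, carried by some $(L,k)$.

Each $(X,0)$ is an algebra whose unit is the identity. By the unit axioms, every arrow from it to an algebra carries exactly one structure of lax morphism, the strict one, and every $2$-cell between such arrows is an algebra $2$-cell. So the universal property of $(L,k)$, applied to the algebras $(X,0)$, says that $L$ is the limit of $yF$ in $\K_0$. Hence $L\cong yW$.

The initial object $\emptyset$ of $\K_0$ satisfies $T_0\emptyset=\emptyset$. So $(\emptyset,1)$ is an algebra, and it is the vertex of a cone. It therefore has an arrow to $(L,k)$, which forces $k=1$. We conclude that $yW$ is a $T_0$-algebra. Since $y$ is fully faithful, $W$ is a $Q$-coalgebra, and so it is admissible.
\end{proof}

We now recover the two lifting theorems of Szyld.

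\begin{example}
For any marked weight $V$, the weight $QV$ is admissible with $s=Qp$, by Remark \ref{rem:gen}. Take for $V$ the terminal weight $\triangle1$, and $\tau=(\emptyset,\emptyset,\Sigma)$. The $QV$-weighted cones are then the $\sigma$-$\omega op$-cones of \cite{Sz1}. Theorem \ref{teo:main} becomes \cite[Theorem 5.1]{Sz1}, including its assertions on the projections.
\end{example}

\begin{example}
Let $\Sigma_0$ be a subcategory of $\A$ that contains all the objects, and in which each connected component has an initial object. Write $f_A:A_0\to A$ for the arrow of $\Sigma_0$ from the chosen initial object. Let $r:\triangle1\wk W$ be the universal weak transformation for the type $(\Sigma_0,\emptyset,\emptyset)$, so that $W$ is the weight for the limits of \cite[Theorem 3.3]{Sz2}.

Now take $\tau=(\emptyset,\{f_A\}_A,\emptyset)$. The oplax cone $pr$ in $QW$ has invertible structural arrows $p(r_A)\to f_A\cdot p(r_{A_0})$. Transport $pr$ along them. The new cone has identities at each $f:A\to B$ of $\Sigma_0$, because $ff_A=f_B$. So it defines $s:W\to QW$, with $qs=id$ and $s(r_{A_0})=p(r_{A_0})$. By Remark \ref{rem:gen}, $W$ is admissible, and we obtain \cite[Theorem 3.3]{Sz2}.
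\end{example}

\begin{corollary}\label{coro:pie}
A plain weight $W$ is PIE if and only if $\Alg_p$ has $W$-weighted limits for every finitary $2$-monad $T$ on a locally finitely presentable $2$-category.
\end{corollary}

\begin{proof}
PIE limits exist by \cite[\S2]{BKP}. For the converse, let $S=\Sigma=\emptyset$ and let $P$ consist of all arrows. The test diagram above lies in $\Alg_p$, and Step 3 applies there without change. So $W$ is admissible, and by Remark \ref{rem:gen} its functor of objects is a coproduct of representables. This is the characterization of PIE weights in \cite{PR}.
\end{proof}

\begin{proposition}\label{prop:pseudo}
Let $W$ be a plain weight, admissible for $(S,P,\emptyset)$, and let $G$ be a set of objects of $W$. The following are equivalent.
\begin{enumerate}
\item[(i)] In every limit lifted to $\Alg_\ell$ by Theorem \ref{teo:main}, the projections indexed by $G$ are pseudomorphisms and detect pseudoness.
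\item[(ii)] The arrow $\eta_x$ of $QW$ is invertible for each $x\in G$, and each object of $W$ is a retract of some $f\cdot x$ with $x\in G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (ii). For $x\in G$, the $2$-cell $\ov\xi_x=(t\xi)^\sharp(\eta_x)$ is invertible. If the $\ov c_x$ with $x\in G$ are invertible, then by \eqref{eq:h} the modification $\xi\ov h$ is invertible at these $x$. It is then invertible at each $f\cdot x$, and by naturality at their retracts. So $\ov h$ is invertible.

Assume (i). For the generic diagram of Step 1 we have $\ov\xi=\eta$, so $\eta_x$ is invertible for $x\in G$. Suppose that $w\in WB$ is not a retract of any $f\cdot x$ with $x\in G$. Let $X$ be obtained from $W\times\two$ by inverting pointwise all the arrows $(f\cdot x,0<1)$ with $x\in G$. Let $\rho$ be the resulting arrow of $\W(W,X)$.

The arrows out of $w$ that factor through some such $f\cdot x$ form a subfunctor of $WB(w,-)$. Its inclusion is bijective at each $f\cdot x$, but not at $w$. It thus defines a functor $XB\to\mathcal{S}et$ which shows that $\rho_w$ is not invertible.

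Take the $2$-monad $T(M,N)=(M,M+N)$ on $\Cat\times\Cat$, whose algebras are functors $M\to N$. The strict diagram $A\mapsto id_{XA}$ has as limit the identity functor of $\W(W,X)$. A lax morphism from $id_1$ to this algebra is an arrow of $\W(W,X)$, and it is pseudo exactly when that arrow is invertible. So $\rho$ is not pseudo, although its composites with the projections indexed by $G$ are. This contradicts (i).
\end{proof}

\begin{remark}
An enhanced limit in the sense of \cite{LS} is an ordinary limit in which specified projections are tight and detect tightness. Take $S=\emptyset$, let $P$ be the tight arrows of the indexing $\mathcal F$-category, and let $G$ be the tight objects of the weight. Then admissibility together with (ii) characterizes the enhanced limits that lift, for all $2$-monads, when the pseudomorphisms are tight and the lax morphisms are loose.
\end{remark}

\section{A generating list of limits}

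In this section weights are plain and $\Sigma=\emptyset$. We begin with a limit that always lifts, although its projections need not be strict, or even pseudo.

\begin{example}\label{ex:beck}
Let $\A$ be the category generated by $u,v:B\to A$ and $r:A\to B$, subject to $ur=id$ and $vru=vrv$. This is the shape of Beck's split coequalizers. The arrow $e=vr$ is idempotent, and $eu=ev$. Let $W$ be the discrete weight of the arrows $g$ with domain $A$ such that $ge=g$. Its limits are the splittings of $Fe$.

Take $S=\{u,v\}$ and $P=\emptyset$. Every weak transformation $\psi$ satisfies
\[
e\cdot\psi(e\cdot x)=ev\cdot\psi(r\cdot x)=eu\cdot\psi(r\cdot x)=e\cdot\psi(x).
\]
The formula $s(g)=g\cdot p(e)$ defines a strict section of $q$. The identity above gives $e\cdot p(s(e))=e\cdot p(e\cdot p(e))=e\cdot p(p(e))$. Since $e$ generates $W$, this weight is admissible.

For an instance, take the $2$-monad for pointed categories. Let $FA=\{0<1<2\}$, pointed at $0$, and $Fe(x)=\max(x,1)$. Let $Fu,Fv$ be the kernel pair of $Fe$, pointed at $(0,0)$, and let $Fr(x)=(x,Fe(x))$. The limit is $\{1<2\}$. No projection has a base point in its image, so none is a pseudomorphism. (The difference between coalgebras and rigged weights is already studied in \cite[\S6]{LS}. What matters here is that this one example accounts for all that is missing from the list in \cite{Lack}.)
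\end{example}

\begin{definition}
Let $\B$ be a $2$-category with two classes of arrows, called \emph{strict} and \emph{pseudo}. Both contain the identities and are closed under composition, and strict arrows are pseudo. We say that $\B$ is \emph{elementarily complete} if the following hold.
\begin{enumerate}
\item[(E1)] Each diagram of strict arrows indexed by a small category has a conical limit. Its projections are strict, and detect strictness and pseudoness.
\item[(E2)] If $f$ is pseudo, then the inserter of a $2$-cell from $f$ to any parallel $g$ exists, and so does the equifier of any two $2$-cells $f\Rightarrow g$. Their projections are strict and detect strictness.
\item[(E3)] If $u,v$ are strict, $ur=id$ and $vru=vrv$, then the idempotent $vr$ splits.
\end{enumerate}
\end{definition}

If $\K$ is complete, then $\Alg_\ell$ is elementarily complete. Condition (E1) is Theorem \ref{teo:main} for $W=\triangle1$, with all arrows in $S$ and $s=p$. Condition (E2) is \cite[Propositions 4.3 and 4.4]{Sz1}, see also \cite[\S6]{Lack}. Condition (E3) follows from Example \ref{ex:beck}.

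\begin{theorem}\label{teo:gen}
A plain weight $W$ is admissible for $(S,P,\emptyset)$ if and only if $\{W,F\}$ exists for every elementarily complete $\B$ and every $F:\A\to\B$ that sends $S$ to strict arrows and $P$ to pseudo arrows.
\end{theorem}

\begin{proof}
The existence of these limits implies condition (3) of Theorem \ref{teo:main}, and hence admissibility.

For the converse, we first show that for every plain weight $V$ the limit $\{QV,F\}$ exists, and that its projections indexed by the objects $p(x)$ are strict and detect strictness. Its cones are the weak transformations $\theta:V\wk\B(E,F-)$.

Consider the category whose objects are those of $V$, with an arrow $x\to f\cdot x$ for each composite $f$ of arrows of $S$. By (E1), the evident diagram on it has a limit $L_0$, with projections $\pi_x$. A weak transformation is then an arrow $h:E\to L_0$ together with $2$-cells
\[
\pi_xh\Rightarrow\pi_{x'}h\ \ (\varphi:x\to x'),\qquad
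\pi_{f\cdot x}h\Rightarrow Ff\,\pi_xh\ \ (\text{all }f),\qquad
Ff\,\pi_xh\Rightarrow\pi_{f\cdot x}h\ \ (f\in P),
\]
subject to equations. The $2$-cells of the third kind are to be the inverses of the $\theta_{f,x}$.

The arrows $\pi_x$, and $Ff\,\pi_x$ for $f\in P$, are pseudo. Products exist and detect pseudoness by (E1). So all these $2$-cells are supplied by a single inserter $L_1\to L_0$ as in (E2). The equations express functoriality in $\varphi$, naturality in $x$, the three axioms of Definition \ref{def:weak}, that $\theta_{f,x}=id$ for $f\in S$, and the two inverse laws for $f\in P$. Each of them equates two $2$-cells whose domain is $\pi_x$, or $Ff\,\pi_x$ with $f\in P$, restricted to $L_1$. So a single equifier $L_2\to L_1$ as in (E2) imposes them all.

The two-dimensional properties of these limits identify the $2$-cells between arrows into $L_2$ with the modifications. Hence $L_2=\{QV,F\}$. The assertion on the projections follows from (E1) and (E2).

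Now let $W$ be admissible. Consider the arrows
\[
u=\{Qp,F\},\ v=\{Qs,F\}:\{Q^2W,F\}\to\{QW,F\},\qquad r=\{q_{QW},F\}.
\]
Since $Qp(p(x))=p(p(x))$ and $Qs(p(x))=p(s(x))$, the composites of $u$ and $v$ with the projection indexed by $p(x)$ are strict. So $u$ and $v$ are strict. From $q_{QW}\,Qp=id$ we get $ur=id$, and from $q_{QW}\,Qs=sq$ we get $vr=\{sq,F\}$. From $(Qp)s=(Qs)s$ we get $vru=vrv$. By (E3), the idempotent $\{sq,F\}$ splits. Since $W$ is the splitting of $sq$, this splitting is $\{W,F\}$.
\end{proof}

\begin{example}\label{ex:indep}
Condition (E3) does not follow from (E1) and (E2). Let $\B$ have as objects the torsion-free abelian groups, as arrows all functions, and exactly one $2$-cell between any two parallel arrows. Let the strict and the pseudo arrows both be the homomorphisms. Then (E1) holds with the usual limits, and (E2) holds with identities as projections.

Let $u,v$ be the kernel pair of $\mathbb Z\to\mathbb Z/2$, and let $r(n)=(n,n\bmod2)$. These satisfy the hypotheses of (E3). A splitting of $vr$ would be a torsion-free group with two elements, so there is none.
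\end{example}

\section{Two negative results}

For a finite weight, being PIE can be checked by inspecting a finite category of elements \cite{PR}. We show that no such test exists for lax morphisms.

\begin{theorem}\label{teo:undec}
No algorithm decides, given a finite poset $\A$, a set $J$ of its arrows, and a plain weight $W$ with values in finite groupoids, whether $W$ is admissible for $(\emptyset,J,\emptyset)$. The same holds for $(J,\emptyset,\emptyset)$.
\end{theorem}

\begin{proof}
Let $\Delta$ be a finite connected simplicial complex with vertex set $V$. Let $I$ be its poset of faces, including the empty face $0$. Let $\A$ be $I$ with a new top element $\infty$, and let $J$ consist of the arrows of $I$. We write $f_{\sigma\sigma'}$ for the arrow $\sigma\to\sigma'$.

All the groupoids $W\sigma$ have $V$ as set of objects, and the functors between them are the identity on objects. For $\sigma\in I$, there is one arrow $v\to v'$ in $W\sigma$ if $v=v'$ or $v,v'\in\sigma$, and none otherwise. In $W\infty$ there is exactly one arrow between any two objects.

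The colimit $\Pi$ of $W|_I$ in $\Cat$ is the edge-path groupoid of $\Delta$. So $\Pi\to W\infty$ is an isomorphism if and only if $\Delta$ is simply connected. We claim that, for either type, this is equivalent to the admissibility of $W$.

Suppose that $\Pi=W\infty$. For $\sigma\in I$, define $s_\sigma:W\sigma\to QW(\sigma)$ by
\[
s_\sigma(v)=f_{0\sigma}\cdot p(v),\qquad
s_\sigma(\varphi)=p_{f_{0\sigma},v'}\circ p(\varphi)\circ(p_{f_{0\sigma},v})^{-1}\qquad(\varphi:v\to v').
\]
The composition axiom for $p$ and the naturality of $p_{f_{\sigma\sigma'}}$ show that $s_\sigma$ is natural in $\sigma\in I$. The functors $f_{\sigma\infty}\cdot s_\sigma$ thus induce a functor $s_\infty$ on the colimit. This gives a strict section $s$ of $q$, which agrees with $p$ on $W0$. By Remark \ref{rem:gen}, $W$ is admissible.

Suppose that $W$ is admissible. Let $X$ agree with $W$ on $I$, and let $X\infty$ be $\Pi$ with an initial object $\bot$ freely adjoined. There is a weak transformation $\theta:W\wk X$ that is the identity on $I$ and is constant at $\bot$ on $W\infty$. Its structural arrows at the $f_{\sigma\infty}$ are the unique arrows out of $\bot$.

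The only arrow of $\A$ with codomain $0$ is the identity, so $s(v)=p(v)$ for $v\in W0$. Hence the strict transformation $\theta^\flat$ fixes the objects of $W0$, and therefore all objects. As $W\sigma$ has at most one arrow between two objects, $\theta^\flat$ is the identity on $I$. It follows that $\theta^\flat_\infty$ is a functor $W\infty\to\Pi$ whose composite with $\Pi\to W\infty$ is the identity of $\Pi$. So $\Pi$ has exactly one arrow between any two objects, which proves the claim.

From a finite presentation of a group one can effectively construct a finite connected complex with that fundamental group. By the theorem of Adian and Rabin \cite{Adian,Rabin}, no algorithm decides whether a finitely presented group is trivial.
\end{proof}

Most $2$-monads met in practice live on $\Cat$, and one could hope to restrict to them in Theorem \ref{teo:main} and Corollary \ref{coro:pie}. This is not possible.

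\begin{proposition}\label{prop:cat}
There is a plain weight $W$ that is not PIE, and is not admissible for any type with $S=\emptyset$, but whose limits lift to $\Alg_\ell$ and to $\Alg_p$ for every $2$-monad $T$ on $\Cat$ and every diagram.
\end{proposition}

\begin{proof}
Let $M$ be the monoid of monotone maps $[0,1]\to[0,1]$. Let $e\in M$ be a retraction onto $Z=[0,\frac13]\cup[\frac23,1]$. Let $b(x)=x/3$ and $a(x)=\min(3x,1)$, so that $ab=id$ and $eb=b$. Let $\A$ have one object, $M$ as its arrows, and exactly one $2$-cell between any two arrows. Let $W$ be the retract of the representable weight given by $e$. Its set of objects is $Me$, and its limits are the splittings of $Fe$.

Suppose that the $M$-set $Me$ were a coproduct of representables. Being cyclic, it would be free on one element $g$. Write $e=hg$. Then $ghg=ge=g$, so $gh=id$. Thus $g$ and $h$ would give an order isomorphism $Z\cong[0,1]$. This is impossible, because $Z$ has two consecutive points. By \cite{PR} and Remark \ref{rem:gen}, $W$ is neither PIE nor admissible when $S=\emptyset$.

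Now let $\ov F$ be a diagram with value the algebra $X$. We denote the images of $e,a,b$ by the same letters. The unique $2$-cell $id\Rightarrow e$ of $\A$ gives an invertible algebra $2$-cell $\gamma$ with $\gamma e=id$. Let $j:L\to X$ be the inclusion of the full subcategory of the objects fixed by $e$. Then $\gamma j=id$, so in $\Cat$ we have a splitting $e=jr$, $rj=id$.

For each isomorphism class $C$ of objects of $X$, the functor $b$ maps $C$ injectively into $C\cap L$. By the Cantor--Schr\"oder--Bernstein theorem there is a bijection $C\to C\cap L$. Choose such bijections, and an isomorphism from each object to its image. We obtain an isomorphism of categories $k:X\to L$ and a natural isomorphism $jk\cong id$. Make $L$ an algebra so that $k$ is strict.

A functor isomorphic to a lax morphism has a unique structure for which the given isomorphism is an algebra $2$-cell. In this way $j\cong k^{-1}$ becomes a pseudomorphism. Since $j$ is fully faithful, the composite $jr=e\cong id\cong jk$ comes from an isomorphism $r\cong k$, which makes $r$ a pseudomorphism too. By construction $\gamma:id\Rightarrow jr$ is an algebra $2$-cell. By the uniqueness just mentioned, $jr=\ov Fe$ as morphisms of algebras.

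Next, $\gamma j=id$ gives $jrj=j$ as morphisms of algebras, that is, $j\,\ov{rj}\circ\ov j=\ov j$. As $\ov j$ is invertible and $j$ is faithful, $\ov{rj}=id$. So $\ov Fe$ splits through pseudomorphisms, and $U$ preserves the splitting.
\end{proof}

\end{document}
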